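\documentclass[11pt]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,url}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
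\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Direct summands over coherent regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyu has asked whether every coherent local ring that is regular in the sense of Bertin splits off from all of its finite covers. We give a partial answer in mixed characteristic. We show that a quasisyntomic coherent regular local ring has a $p$-completely faithfully flat perfectoid algebra, and that its finite covers split modulo every finitely generated ideal primary to the maximal ideal. If the ring also satisfies Krull's intersection theorem, then the covers themselves split. The same results hold for rings with a lift of Frobenius. No finiteness over a base ring is assumed. We deduce a splitting theorem for proper covers and a Brian\c{c}on--Skoda theorem.
\end{abstract}

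\maketitle

This paper concerns the direct summand theorem for rings that need not be noetherian. Both its hypothesis and its conclusion have standard meanings in that generality, which we recall first.

\begin{definition}
A coherent local ring $R$ is \emph{regular} if each finitely generated ideal of $R$ has finite projective dimension. A \emph{finite cover} of $R$ is a finite, finitely presented $R$-algebra $S$ for which $\Spec(S)\to\Spec(R)$ is surjective. One calls $R$ a \emph{splinter} if $R\to S$ has an $R$-linear retraction for every finite cover $S$.
\end{definition}

This notion of regularity is due to Bertin \cite{Ber}. Noetherian regular rings are splinters: Hochster \cite{Hoc} proved this in equal characteristic and Andr\'e \cite{And} in general, and Bhatt \cite{Bha18} extended the result to proper covers. Outside the noetherian setting, Antieau and Datta \cite{AD} treated proper covers of valuation rings. More recently, Lyu \cite{Lyu} proved a direct summand theorem and a perfectoid Kunz theorem for regular rings essentially of finite presentation over a valuation ring, and raised the general problem.

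\begin{question}[Lyu]\label{q:lyu}
Is every coherent regular local ring a splinter?
\end{question}

For rings containing a field the classical arguments still work (Example \ref{ex:equal}), so the issue is mixed characteristic. The noetherian proofs build a flat perfectoid algebra from Cohen's structure theorem, which has no known counterpart for coherent rings. We replace it with the first of the following two conditions.

\begin{definition}\label{def:conditions}
Let $(R,\fm)$ be a local domain of mixed characteristic $(0,p)$.
\begin{enumerate}
\item We say that $R$ has a \emph{prismatic cover} if there are a prism $(A,(d))$ and a $p$-completely faithfully flat map $R\to A/d$.
\item We say that $R$ \emph{satisfies Krull's theorem} if $\bigcap_n J^nN=0$ for every finitely presented $R$-module $N$ and every finitely generated ideal $J\subset\fm$.
\end{enumerate}
\end{definition}

For such an $R$, a map $R\to B$ is $p$-completely faithfully flat precisely when $B$ is $p$-torsion free and $B/p$ is faithfully flat over $R/p$. A prismatic cover exists if $R$ is quasisyntomic, and also if $R$ has a lift of Frobenius (see \S\ref{sec:examples}). The condition does not itself force regularity, as it holds for noetherian complete intersections. Our first result extends the existence half of the $p$-adic Kunz theorem of Bhatt, Iyengar and Ma \cite{BIM}.

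\begin{theorem}\label{thm:kunz}
Let $R$ be a coherent regular local ring of mixed characteristic with a prismatic cover. Then there is a $p$-completely faithfully flat map from $R$ to a perfectoid ring.
\end{theorem}

From this we obtain the main theorem.

\begin{theorem}\label{thm:main}
Let $(R,\fm)$ be a coherent regular local ring of mixed characteristic with a prismatic cover, and let $S$ be a finite cover of $R$.
\begin{enumerate}
\item For every finitely generated ideal $I$ with $\sqrt I=\fm$, the map $R/I\to S/IS$ splits.
\item If $R$ satisfies Krull's theorem, then $R\to S$ splits. Thus $R$ is a splinter.
\end{enumerate}
\end{theorem}

This falls short of a complete answer to Question \ref{q:lyu}. We do not know whether prismatic covers always exist, nor whether Krull's theorem can be dropped from (2). The latter condition excludes valuation rings of rank greater than one, so (2) does not contain the direct summand theorem of \cite{Lyu}. The gain is that the hypotheses are intrinsic to $R$: no base ring, finite type condition or bound on the dimension appears.

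Bhatt's theorems on killing coherent cohomology by finite covers \cite{Bha12,Bha20} let us pass from finite maps to proper ones.

\begin{theorem}\label{thm:derived}
Let $R$ be a coherent regular local ring. Assume either that $R$ has characteristic $p$, or that $R$ has mixed characteristic, has a prismatic cover, and satisfies Krull's theorem. Let $Y\to\Spec(R)$ be proper, surjective and finitely presented, with each $H^i(Y,\calO_Y)$ finitely presented over $R$. Then $R\to\RG(Y,\calO_Y)$ has a retraction in $D(R)$.
\end{theorem}

The proofs combine several known ideas. Theorem \ref{thm:kunz} applies, on a prism, the observation of Peskine and Szpiro \cite{PS} that Frobenius preserves the grade conditions governing acyclicity. The deep input to Theorem \ref{thm:main} is Andr\'e's flatness lemma, in the form proved by Bhatt and Scholze \cite{BS}. In the noetherian case Ma \cite{Ma} has already shown that this lemma suffices without almost purity. We use it together with the flatness of the ideal generated by all $p$-power roots of an element, which goes back to Aberbach and Hochster \cite{AH}.

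\subsubsection*{Organisation of this paper}
In \S\ref{sec:facts} we reformulate splitting in terms of a finitely generated ideal and recall the acyclicity criterion. The easy cases of Question \ref{q:lyu}, and examples for Definition \ref{def:conditions}, occupy \S\ref{sec:examples}. Theorem \ref{thm:kunz} is proved in \S\ref{sec:kunz} and Theorem \ref{thm:main} in \S\ref{sec:main}. Theorem \ref{thm:derived} and a Brian\c{c}on--Skoda theorem are deduced in \S\ref{sec:proper}.

\section{Some facts about coherent rings}\label{sec:facts}

Throughout the paper, $(R,\fm)$ is a coherent regular local ring. Such a ring is an integrally closed domain, and every finitely presented $R$-module has a finite resolution by finite free modules \cite[\S6.2]{Gla}. We write $K$ for the fraction field and $\overline K$ for an algebraic closure of $K$.

A finite cover of $R$ has a prime ideal lying over $(0)$, and a retraction from the quotient by that prime gives a retraction from the cover. The same is true modulo any ideal of $R$. It is therefore enough to consider covers of the following kind.

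\begin{notation}\label{not:tau}
Let $S\subset\overline K$ be a finite $R$-algebra. As a module, $S$ embeds in a finite free module, so it is finitely presented by coherence. For a finitely generated ideal $I\subset R$, let $\tau_I\subset R$ be the preimage of the image of
\[ \Hom_R(S,R/I)\to R/I,\qquad \phi\mapsto\phi(1). \]
The ideal $\tau_I$ contains $I$, and is finitely generated by coherence. The map $R/I\to S/IS$ splits exactly when $\tau_I=R$. We put $\tau=\tau_{(0)}$; this ideal is non-zero because $K\to S\otimes_RK$ splits.
\end{notation}

All our splittings come from the next lemma.

\begin{lemma}\label{lem:tau}
Let $M$ be an $R$-module such that $M/IM$ is flat over $R/I$. Then $\phi(1)\in\tau_IM$ for every $R$-linear map $\phi:S\to M$. In particular, if the $R$-module structure on $M$ extends to an $S$-module structure, then $M=\tau_IM$.
\end{lemma}

\begin{proof}
Since $S/IS$ is finitely presented and $M/IM$ is flat over $R/I$, the natural map
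\[ \Hom_R(S,R/I)\otimes_{R/I}M/IM\to\Hom_R(S,M/IM) \]
is bijective. Evaluating at $1$ gives $\phi(1)\in\tau_IM+IM=\tau_IM$. For the last claim, apply this to the maps $s\mapsto sm$ with $m\in M$.
\end{proof}

We shall test flatness using Koszul grade. For an ideal $\fa=(x_1,\dots,x_r)$ in any ring and any module $M$, the inequality $\grade(\fa,M)\ge g$ means that the Koszul homology $H_i(x_1,\dots,x_r;M)$ vanishes for all $i>r-g$. The grade depends only on the radical of $\fa$. If $t$ is a nonzerodivisor on $M$, then
\begin{equation}\label{eq:grade}
\grade(\fa+(t),M)=1+\grade(\fa,M/tM).
\end{equation}
These facts can be found in \cite[\S9.1]{BH}. So can the following criterion of Buchsbaum--Eisenbud and Northcott, which needs no noetherian hypothesis.

\begin{theorem}[{\cite[Theorem 9.1.6]{BH}}]\label{thm:acyclic}
Let $F_\bullet=(0\to F_s\to\dots\to F_0)$ be a complex of finite free modules over a ring, and let $M$ be a module. Put $r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}F_j$, and let $\fa_i$ be the ideal of $r_i\times r_i$ minors of $F_i\to F_{i-1}$. Then $F_\bullet\otimes M$ has no homology in positive degrees if and only if $\grade(\fa_i,M)\ge i$ for $1\le i\le s$.
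\end{theorem}

\section{Some examples}\label{sec:examples}

We begin with two cases of Question \ref{q:lyu} that need no new ideas.

\begin{example}[Equal characteristic]\label{ex:equal}
If $\Q\subset R$, the normalised trace retracts $S$ onto $R$, as $R$ is integrally closed.

Suppose that $\F_p\subset R$, and let $F$ be the Frobenius map. Since grade depends only on the radical, we have $\grade(\fa,F_*R)=\grade(\fa,R)$ for every finitely generated $\fa$. Theorem \ref{thm:acyclic}, applied to resolutions of finitely presented modules, shows that $F_*R$ is flat. Given $\phi\in\Hom_R(S,R)$, the map $s\mapsto\phi(s^p)$ is $R$-linear from $S$ to $F_*R$. By Lemma \ref{lem:tau} we get $\phi(1)\in\tau^{[p]}\subset\tau^2$. Hence $\tau=\tau^2$. As $\tau$ is finitely generated and non-zero, Nakayama's lemma gives $\tau=R$.
\end{example}

\begin{example}[Weak dimension at most two]
If $R$ has weak global dimension at most $2$, then the second syzygy $\Hom_R(S,R)$ is a finite free $R$-module. It is also a non-zero $S$-module, so $\tau=R$ by Lemma \ref{lem:tau}.
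\end{example}

In the next two examples $R$ has mixed characteristic and $\widehat R$ is its $p$-adic completion. The map $R\to\widehat R$ is $p$-completely faithfully flat. We use the language of prisms from \cite{BS}.

\begin{example}[Quasisyntomic rings]
Suppose that $R$ is \emph{quasisyntomic}, by which we mean that $L_{R/\Z}\Lot_RR/p$ has Tor-amplitude in $[-1,0]$ over $R/p$. Then $\widehat R$ is a quasisyntomic algebra over $\Z_p=\Z_p[[u]]/(p-u)$. By \cite[Proposition 7.11]{BS}, there is a prism $(A,(p-u))$ over $(\Z_p[[u]],(p-u))$ with a $p$-completely faithfully flat map $\widehat R\to A/(p-u)$. So $R$ has a prismatic cover.

Noetherian regular rings are quasisyntomic, and so are valuation rings \cite[Theorem 6.5.8]{GR}. The condition passes to localisations, flat local complete intersection algebras and filtered colimits.
\end{example}

\begin{example}[Rings with a lift of Frobenius]
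Suppose that $R$ has an endomorphism lifting the Frobenius of $R/p$. Extend it to $A=\widehat R[[u]]$ by $u\mapsto u^p$. Then $(A,(p-u))$ is a prism with $A/(p-u)=\widehat R$, so $R$ has a prismatic cover. No condition on the cotangent complex is needed here.
\end{example}

\begin{example}[Krull's theorem]
A valuation ring satisfies Krull's theorem if and only if its rank is at most one. This follows because its finitely presented modules are finite sums of cyclic ones. A filtered colimit of noetherian local domains along flat local maps satisfies Krull's theorem by faithful flatness, even when its dimension is infinite.
\end{example}

\section{Flat perfectoid algebras}\label{sec:kunz}

The ring we need is obtained by perfecting the prism. Frobenius need not be flat on the prism, so this operation does not preserve flatness in general. It does preserve lower bounds on grade, and over a regular ring that is enough.

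\begin{proposition}\label{prop:grade}
Suppose that $R$ has mixed characteristic and has a prismatic cover. Then there is a $p$-torsion free perfectoid $R$-algebra $B$ such that $\Spec(B/p)\to\Spec(R/p)$ is surjective and
\[ \grade(\fa,B/p)\ge\grade(\fa,R/p) \]
for every finitely generated ideal $\fa\subset R$.
\end{proposition}

\begin{proof}
Let $R\to A/d$ be the cover. Then $d,p$ is a regular sequence on $A$. If $pa=0$ in $A$, then $a=db$ for some $b$, and $pb=0$. Thus $A[p]=dA[p]$. The module $A[p]$ is derived $d$-complete, being the kernel of an endomorphism of the derived $d$-complete module $A$. It therefore vanishes. As the Koszul complex of $p,d$ on $A$ is acyclic, $d$ is a nonzerodivisor on $D:=A/p$. Each $d^{p^e}$ is then a nonzerodivisor on $D$, so $d$ is a nonzerodivisor on $D_\perf=\colim_F D$.

Let $A_\infty$ be the derived $(p,d)$-completion of $\colim_\varphi A$, where $\varphi$ is the Frobenius lift. By \cite[Lemma 3.9 and Theorem 3.10]{BS}, the pair $(A_\infty,(d))$ is a perfect prism and $B:=A_\infty/d$ is a perfectoid ring. It is an $R$-algebra through $A/d$. Derived completion does not change the Koszul homology of $p,d$. It follows that $B$ is $p$-torsion free and that
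\[ B/p=D_\perf/d. \]
The map $\Spec(D_\perf/d)\to\Spec(D/d)$ is a homeomorphism, and $D/d$ is faithfully flat over $R/p$. This proves the surjectivity.

Now let $\fa=(x_1,\dots,x_r)$ satisfy $\grade(\fa,R/p)\ge g$. Choose $y_i\in D$ lifting the image of $x_i$ in $D/d$. Flatness gives $\grade(\fa,D/d)\ge g$, so $\grade((d,y_1,\dots,y_r),D)\ge g+1$ by \eqref{eq:grade}. The same bound holds for the ideal $(d^{p^e},y_1^{p^e},\dots,y_r^{p^e})$, which has the same radical. For $i>r-g$ we conclude that
\[ H_i(x_1,\dots,x_r;B/p)=H_i(d,y_1,\dots,y_r;D_\perf)=\colim_e H_i(d^{p^e},y_1^{p^e},\dots,y_r^{p^e};D)=0. \]
This says that $\grade(\fa,B/p)\ge g$.
\end{proof}

Neither coherence nor regularity was used in that proof. They enter now.

\begin{proof}[Proof of Theorem \ref{thm:kunz}]
Take $B$ as in Proposition \ref{prop:grade}; we must show that $B/p$ is flat over $R/p$. Let $N$ be a finitely presented $R/p$-module, and choose a finite free resolution $F_\bullet$ of $N$ over $R$. Let $\fa_i$ be the ideals attached to $F_\bullet$ in Theorem \ref{thm:acyclic}. The complex $F_\bullet[1/p]$ is split exact, so each $\fa_i$ contains a power of $p$. By \eqref{eq:grade} and Proposition \ref{prop:grade},
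\[ \grade(\fa_i,B)=1+\grade(\fa_i,B/p)\ge1+\grade(\fa_i,R/p)=\grade(\fa_i,R)\ge i. \]
Theorem \ref{thm:acyclic} gives $\Tor^R_j(N,B)=0$ for $j>0$. Since $R$ and $B$ are $p$-torsion free, these groups equal $\Tor_j^{R/p}(N,B/p)$. Hence $B/p$ is flat over $R/p$. It is faithfully flat because the map on spectra is surjective.
\end{proof}

\section{The main theorem}\label{sec:main}

In this section $R$ has mixed characteristic and $S$ is as in Notation \ref{not:tau}. We use three facts about perfectoid rings.

\begin{enumerate}
\item[(P1)] Perfectoid rings are reduced \cite[\S2.1.3]{CS}.
\item[(P2)] The completion of a perfectoid ring along a finitely generated ideal containing a power of $p$ is perfectoid \cite[Proposition 2.1.11]{CS}.
\item[(P3)] Every perfectoid ring has a $p$-completely faithfully flat map to a perfectoid ring in which each monic polynomial of positive degree has a root \cite[Theorem 7.14]{BS}. This is Andr\'e's flatness lemma.
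\end{enumerate}

In a ring as in (P3), monic polynomials are products of linear factors, and every element has a compatible system of $p$-power roots. Recall also that a $p$-completely faithfully flat map is faithfully flat modulo any ideal of the source that contains a power of $p$.

To apply Lemma \ref{lem:tau} we need $S$-modules with some flatness over $R$. We shall find them among the ideals of a perfectoid ring, using the next two lemmas.

\begin{lemma}\label{lem:roots}
Let $B$ be a reduced ring, and let $f\in B$ have a compatible system of roots $f^{1/p^n}$. Then the ideal $M_f=\bigcup_nf^{1/p^n}B$ is a flat $B$-module, and every element of $B$ that kills $f$ kills $M_f$.
\end{lemma}

\begin{proof}
If $bf=0$, then $bf^{1/p^n}$ is nilpotent and hence zero. This proves the second claim. It also shows that all the elements $f^a$, for $a\in\Z[1/p]$ positive, have the same annihilator.

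Consider the direct system $B\to B\to\cdots$ whose $n$-th transition map is multiplication by $f^{1/p^n-1/p^{n+1}}$. Multiplication by $f^{1/p^n}$ on the $n$-th term defines a surjection from the colimit onto $M_f$. An element of the $n$-th term that maps to zero in $M_f$ is already killed by the next transition map. So $M_f$ is this colimit, and is therefore flat.
\end{proof}

\begin{lemma}\label{lem:splitalg}
There are a finite free $R$-algebra $T$, primes $\fp_1,\dots,\fp_k\subset T$, and elements $f_1,\dots,f_k\in T$ with the following properties.
\begin{enumerate}
\item There is an $R$-algebra map from $T$ to any $R$-algebra in which all monic polynomials are products of linear factors.
\item For each $j$ there is an $R$-algebra map $S\to T/\fp_j$.
\item We have $\fp_1\cdots\fp_k=0$ and $\fp_jf_j=0$, and $g=f_1+\dots+f_k$ is a non-zero element of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
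Write $S=R[s_1,\dots,s_r]\subset\overline K$, and let $P_i$ be the minimal polynomial of $s_i$ over $K$. It is separable, and it has coefficients in $R$ because $R$ is integrally closed. Let $T$ be the universal $R$-algebra equipped with an ordered factorisation of each $P_i$ into monic linear factors. Then $T$ is finite free and satisfies (1).

The algebra $T\otimes_RK$ is \'etale over $K$, so it is a product of fields $K_1\times\dots\times K_k$. Let $\fp_j$ be the kernel of $T\to K_j$. A $K$-embedding $K_j\to\overline K$ identifies $T/\fp_j$ with a ring containing all the roots of all the $P_i$, and hence containing $S$. This gives (2).

Let $e_j$ be the idempotent of $K_j$. Choose $0\ne g\in R$ such that $ge_j\in T$ for all $j$, and put $f_j=ge_j$. The identities in (3) hold in $T\otimes_RK$, and therefore in its subring $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
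By Theorem \ref{thm:kunz} and (P3), there is a $p$-completely faithfully flat map $R\to B$, where $B$ is perfectoid and monic polynomials over $B$ split into linear factors. Take $T$, $\fp_j$, $f_j$ and $g$ from Lemma \ref{lem:splitalg}, and fix an $R$-algebra map $T\to B$.

\emph{Proof of (2).} Choose compatible $p$-power roots of the image of each $f_j$ in $B$, and let $M_j\subset B$ be the ideal they generate. By (P1) and Lemma \ref{lem:roots}, the module $M_j$ is flat over $B$ and is killed by $\fp_j$. It is thus a module over $T/\fp_j$, and hence over $S$.

Fix $n\ge1$, and put $J=\tau_{(p^n)}$. Since $M_j/p^n$ is flat over $R/p^n$, Lemma \ref{lem:tau} gives $M_j=JM_j$. Iterating, we find $f_j\in J^aB$ for all $j$ and $a$, so $g\in J^aB$. The ideal $J^a$ contains a power of $p$, so $R/J^a\to B/J^aB$ is faithfully flat, and in particular injective. Therefore
\[ 0\ne g\in\bigcap_aJ^a. \]
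As $J$ is finitely generated, Krull's theorem forces $J=R$. In other words, for every $n$ the projection $R\to R/p^n$ extends to an $R$-linear map $S\to R/p^n$.

Let $\xi\in E:=\Ext^1_R(S/R,R)$ be the class of the extension $0\to R\to S\to S/R\to0$. We have shown that $\xi$ maps to zero in $\Ext^1_R(S/R,R/p^n)$, so $\xi\in p^nE$ for all $n$. The module $E$ is finitely presented by coherence. Krull's theorem now gives $\xi=0$, so $R\to S$ splits.

\emph{Proof of (1).} Here $g$ may lie in every power of $I$, so we first complete and then choose a replacement for the elements $f_j$.

Let $\widehat B$ be the $I$-adic completion of $B$. Since $I$ contains a power of $p$, this ring is perfectoid by (P2). Since $I$ is finitely generated, $\widehat B$ is $I$-adically separated and $\widehat B/I^a\widehat B=B/I^aB$ for all $a$. In particular, $\widehat B\ne0$.

Let $j\ge1$ be minimal with $\fp_1\cdots\fp_j\widehat B=0$, and choose $0\ne f\in\fp_1\cdots\fp_{j-1}\widehat B$. Then $\fp_jf=0$, and $f\notin I^a\widehat B$ for some $a$. Apply (P3) to obtain a map $\widehat B\to B'$. Faithful flatness modulo $I^a$ shows that $f\notin I^aB'$.

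Let $M\subset B'$ be the ideal generated by compatible $p$-power roots of $f$. As before, $M$ is an $S$-module that is flat over $B'$. Hence $M/IM$ is flat over $R/I$, and Lemma \ref{lem:tau} gives $M=\tau_IM$. Suppose that $\tau_I\ne R$. Then the finitely generated ideal $\tau_I$ lies in $\fm=\sqrt I$, so $\tau_I^b\subset I^a$ for some $b$. This yields $f\in M=\tau_I^bM\subset I^aB'$, a contradiction. So $\tau_I=R$, as required.
\end{proof}

\begin{remark}
Krull's theorem is used twice in the proof of (2), and neither use is formal. Let $V$ be a valuation ring of rank two with $p\in\fm$, containing a non-zero element $t\in\bigcap_np^nV$. Then $t$ lies in all powers of the proper ideal $(p)$. Moreover, $t/p$ defines a non-zero class in $\Ext^1_V(V/t,V)=V/t$ that is killed by $p$ and divisible by every power of $p$. The ring $V$ is nevertheless a splinter, so this shows a limitation of the method and is not a counterexample to Question \ref{q:lyu}.
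\end{remark}

\section{Application: Proper covers}\label{sec:proper}

We first state the two results on killing cohomology that we need. Let $R_0$ be a domain of finite type over $\Z$, and let $Y_0\to\Spec(R_0)$ be proper and surjective. A superscript $+$ denotes absolute integral closure.

\begin{enumerate}
\item[(B1)] If $\F_p\subset R_0$, there is a finite cover $R_0\to S_0$ that factors in $D(R_0)$ through $R_0\to\RG(Y_0,\calO_{Y_0})$. This is shown in \cite{Bha12}, in the proof that splinters are derived splinters.
\item[(B2)] If $R_0$ is flat over $\Z$ and $Y_0$ is integral, the natural map $R_0^+/p\to\RG(Y_0^+,\calO_{Y_0^+})\Lot_\Z\Z/p$ is an isomorphism \cite[\S3]{Bha20}. By d\'evissage the same holds modulo each $p^n$.
\end{enumerate}

\begin{proposition}\label{prop:proper}
Let $R$ satisfy the hypotheses of Theorem \ref{thm:derived}. Let $R_0\subset R$ be a finitely generated subring, and let $Y_0\to\Spec(R_0)$ be proper and surjective. Then the inclusion $R_0\to R$ factors in $D(R_0)$ through $R_0\to\RG(Y_0,\calO_{Y_0})$.
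\end{proposition}

\begin{proof}
We may replace $Y_0$ by a reduced irreducible component that dominates $\Spec(R_0)$. By Example \ref{ex:equal} or Theorem \ref{thm:main}, the ring $R$ is a splinter. So for any finite cover $S_0$ of $R_0$, the inclusion $R_0\to R$ extends to an $R_0$-linear map
\begin{equation}\label{eq:extend}
S_0\to S_0\otimes_{R_0}R\to R.
\end{equation}
In characteristic $p$, this and (B1) finish the proof.

In mixed characteristic, form the exact triangle
\[ R_0\to\RG(Y_0,\calO_{Y_0})\to Q_0\xrightarrow{\ \xi_0\ }R_0[1]. \]
We must show that the image $\xi$ of $\xi_0$ in $E:=\Hom_{D(R_0)}(Q_0,R[1])$ is zero. The complex $Q_0$ has a bounded above resolution by finite free $R_0$-modules. Thus $E$ is a cohomology module of a complex of finite free $R$-modules, and is finitely presented by coherence. For the same reason, the functor $M\mapsto\Hom_{D(R_0)}(Q_0,M[1])$ commutes with filtered colimits of modules.

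Fix $n$. By (B2), the map $R_0\to R_0^+/p^n$ factors through $\RG(Y_0,\calO_{Y_0})$, so it kills $\xi_0$. Hence $\xi_0$ is already killed by $R_0\to S_0/p^n$ for some finite $R_0$-algebra $S_0\subset R_0^+$. Reducing \eqref{eq:extend} modulo $p^n$, we see that $\xi_0$ is killed by $R_0\to R/p^n$. This means that $\xi\in p^nE$. As $n$ was arbitrary, Krull's theorem gives $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
Write $R$ as the filtered union of its finitely generated subrings $R_i$. For $i$ large, $Y$ descends to a compatible system of proper surjective maps $Y_i\to\Spec(R_i)$ \cite[\S8]{EGA}. Let $Q$ and $Q_i$ be the cones of $R\to\RG(Y,\calO_Y)$ and $R_i\to\RG(Y_i,\calO_{Y_i})$. Computing with the \v{C}ech complexes of one finite affine cover, we get
\[ Q\simeq\operatorname*{hocolim}_i\ Q_i\Lot_{R_i}R, \]
compatibly with the boundary maps to $R[1]$.

The complex $Q$ is bounded with finitely presented cohomology, so it is perfect by regularity. Its identity map therefore factors through some $Q_i\Lot_{R_i}R$. The boundary map $Q_i\Lot_{R_i}R\to R[1]$ vanishes by Proposition \ref{prop:proper}. So the boundary map $Q\to R[1]$ vanishes too, and $R\to\RG(Y,\calO_Y)$ has a retraction.
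\end{proof}

We close with a consequence for ideals. Its deduction from Proposition \ref{prop:proper} is the Koszul argument of Lipman and Teissier \cite{LT}.

\begin{corollary}
Let $R$ satisfy the hypotheses of Theorem \ref{thm:derived}, and let $I\subset R$ be an ideal generated by $n\ge1$ elements. Then the integral closure of $I^n$ is contained in $I$.
\end{corollary}

\begin{proof}
We may assume that $I=(x_1,\dots,x_n)$ is non-zero. Let $z$ be integral over $I^n$. Choose a finitely generated subring $R_0\subset R$ containing $z$ and the $x_i$, such that $z$ is integral over $I_0^n$, where $I_0=(x_1,\dots,x_n)R_0$. Let $Y_0$ be the normalised blowup of $I_0$, and write $I_0\calO_{Y_0}=\calO(-G)$. Then $z$ is a global section of $\calO(-nG)$.

Let $\mathcal K$ be the Koszul complex of $x_1,\dots,x_n$ over $R_0$. The sheaves $\mathcal K_i\otimes\calO(-(n-i)G)$ form a subcomplex of $\mathcal K\otimes\calO_{Y_0}$. This subcomplex is exact, because locally it is the Koszul complex of a sequence generating the unit ideal. The map $z:\calO_{Y_0}\to\mathcal K\otimes\calO_{Y_0}$ factors through it. Hence $z$ maps to zero in $H^0(\mathcal K\otimes\RG(Y_0,\calO_{Y_0}))$. By Proposition \ref{prop:proper}, it maps to zero in $H^0(\mathcal K\otimes R)=R/I$.
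\end{proof}

\begin{thebibliography}{BIM19}

\bibitem[AH97]{AH}
I.~M. Aberbach and M.~Hochster.
\newblock Finite Tor dimension and failure of coherence in absolute integral closures.
\newblock {\em J. Pure Appl. Algebra}, 122:171--184, 1997.

\bibitem[And18]{And}
Y.~Andr\'e.
\newblock La conjecture du facteur direct.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 127:71--93, 2018.

\bibitem[AD21]{AD}
B.~Antieau and R.~Datta.
\newblock Valuation rings are derived splinters.
\newblock {\em Math. Z.}, 299:827--851, 2021.

\bibitem[Ber71]{Ber}
J.~Bertin.
\newblock Anneaux coh\'erents r\'eguliers.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 273:A1--A2, 1971.

\bibitem[Bha12]{Bha12}
B.~Bhatt.
\newblock Derived splinters in positive characteristic.
\newblock {\em Compos. Math.}, 148:1757--1786, 2012.

\bibitem[Bha18]{Bha18}
B.~Bhatt.
\newblock On the direct summand conjecture and its derived variant.
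\newblock {\em Invent. Math.}, 212:297--317, 2018.

\bibitem[Bha20]{Bha20}
B.~Bhatt.
\newblock Cohen--Macaulayness of absolute integral closures.
\newblock arXiv:2008.08070, 2020.

\bibitem[BIM19]{BIM}
B.~Bhatt, S.~B. Iyengar, and L.~Ma.
\newblock Regular rings and perfect(oid) algebras.
\newblock {\em Comm. Algebra}, 47:2367--2383, 2019.

\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze.
\newblock Prisms and prismatic cohomology.
\newblock {\em Ann. of Math. (2)}, 196:1135--1275, 2022.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--Macaulay rings}.
\newblock Cambridge University Press, revised edition, 1998.

\bibitem[\v{C}S24]{CS}
K.~\v{C}esnavi\v{c}ius and P.~Scholze.
\newblock Purity for flat cohomology.
\newblock {\em Ann. of Math. (2)}, 199:51--180, 2024.

\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero.
\newblock {\em Almost ring theory}, volume 1800 of {\em Lecture Notes in Mathematics}.
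\newblock Springer, 2003.

\bibitem[Gla89]{Gla}
S.~Glaz.
\newblock {\em Commutative coherent rings}, volume 1371 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1989.

\bibitem[Gro66]{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique. IV, troisi\`eme partie.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 28, 1966.

\bibitem[Hoc73]{Hoc}
M.~Hochster.
\newblock Contracted ideals from integral extensions of regular rings.
\newblock {\em Nagoya Math. J.}, 51:25--43, 1973.

\bibitem[LT81]{LT}
J.~Lipman and B.~Teissier.
\newblock Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals.
\newblock {\em Michigan Math. J.}, 28:97--116, 1981.

\bibitem[Lyu26]{Lyu}
S.~Lyu.
\newblock Regular rings over valuation rings.
\newblock arXiv:2603.29104, 2026.

\bibitem[Ma]{Ma}
L.~Ma.
\newblock A short proof of direct summand theorem via the flatness lemma.
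\newblock Unpublished note.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro.
\newblock Dimension projective finie et cohomologie locale.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 42:47--119, 1973.

\end{thebibliography}

\end{document}
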